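\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\PP{{\textbf P}}
\def\QQ{\mathbb{Q}}
\def\cM{\mathcal{M}}
\def\mm{\overline{\mathcal{M}}}
\def\Mg{\overline{\mathcal{M}}_g}
\def\Kbar{\overline{\mathcal{K}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boundary coefficients of effective divisors]
{\bf Boundary coefficients of effective divisors on $\Mg$
and two problems of Farkas and Popa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

This note addresses the two problems that Farkas and Popa leave open in
\cite{FP}. We show first that the inequality they ask about for the
coefficient of $\delta_{10}$ is false in every genus $g\geq 20$. We show
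second that their conjecture on divisors of nearly minimal slope, which they
proved for $g\leq 23$, is true for $g\leq 33$ and for infinitely many other
genera. Both results come from comparing the coefficient of $\delta_i$ in an
effective divisor on $\Mg$ with the effective cone of $\mm_i$.

We work over $\mathbb C$, with $g\geq 3$. Call a divisor $D$ on $\Mg$
\emph{interior} if it is the closure of a nonzero effective divisor on $\cM_g$.
Its class is always written
$$D\equiv a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i,$$
and it is standard that $a>0$ and $b_i\geq 0$. The slope of $D$ is
$s(D)=a/\min_i b_i$ (cf. \cite{HMo}). We put
$$s_g:=\inf_D s(D)\qquad\mbox{and}\qquad \sigma_g:=\inf_D \frac{a}{b_0},$$
where $D$ runs over the interior divisors. Thus $s_g$ is the slope of $\Mg$,
and $\sigma_g\leq s_g$. Bakker and Grushevsky recently proved that
$s_g(\log g)^2$ lies between two positive absolute constants
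(\cite{BG} Theorem 1.1).

Farkas and Popa show that every interior divisor satisfies $b_1\geq 12b_0-a$
and, by means of pencils on $K3$ surfaces, that
\begin{equation}\label{k3}
b_i\geq (6i+18)b_0-(i+1)a
\end{equation}
for $2\leq i\leq 9$ and $i=11$ (\cite{FP} Theorem 1.1). For $i=10$ they obtain
either (\ref{k3}) or $b_{10}\geq (10.198\ldots)(7b_0-a)$. Their method stops at
$i=11$, because a general curve of higher genus lies on no $K3$ surface. Our
first result bounds all the coefficients.

\begin{theorem}\label{inequalities}
Let $D$ be an interior divisor on $\Mg$ and let $1\leq i\leq g/2$.
\newline\noindent
(a) We have $b_i\geq 12i\, b_0-\frac{i(i+4)}{5}\,a$.
\newline\noindent
(b) If $i\geq 3$, then $(12-\sigma_i)\,b_i\geq (2i-2)(\sigma_i b_0-a)$.
\newline\noindent
(c) We have $77\,b_{10}\geq 864\,(7b_0-a)$ if $g\geq 20$, and
$54\,b_{16}\geq 19\,(143b_0-22a)$ if $g\geq 32$.
\newline\noindent
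(d) If $a/b_0\leq 13/2$ and $i\leq 15$, then $b_i>b_0$.
\end{theorem}

The curve classes behind (a) are those of Pandharipande \cite{P}. Part (b)
follows the push-forward argument of \cite{FP}, with the Weierstrass divisor
replaced by the class $\psi$, as in \cite{BG} Lemma 2.7. The cases
$12\leq i\leq 16$ of (c) and (d) rest on rational curves found in
\cite{Be}, \cite{AB} and \cite{FV2}. Combined with \cite{BG}, the theorem gives:

\begin{corollary}\label{bib0}
There is an absolute constant $c>0$ such that every interior divisor with
$a/b_0\leq 13/2$ satisfies $b_i\geq b_0$ for all
$i\leq \exp\bigl(c\sqrt{b_0/a}\,\bigr)$.
\end{corollary}

By part (b), the coefficient $b_i$ is large as soon as $a/b_0$ is somewhat
smaller than $\sigma_i$. We prove a converse for slopes at least $13/2$, by
using the minimal model program to extend divisors from $\Delta_i$ to $\Mg$.

\begin{theorem}\label{converse}
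Let $5\leq i\leq g/2$ and $s\geq \max\{13/2,\, s_i,\, s_{g-i},\, s_g\}$. For every
$\epsilon>0$ there is an interior divisor on $\Mg$ with
$$a\leq (s+\epsilon)\,b_0\qquad\mbox{and}\qquad
b_i\leq \bigl(\tfrac12+\epsilon\bigr)\,b_0.$$
\end{theorem}

One can take $s=7$ for $i=10,11$, and $s=13/2$ for every $i\geq 23$. Farkas and
Popa ask whether (\ref{k3}) always holds for $i=10$ (\cite{FP} Question 2.6).
The answer is negative in each genus where the question arises.

\begin{corollary}\label{counterexample}
For every $g\geq 20$ there is an irreducible interior divisor on $\Mg$ with
$b_{10}<78b_0-11a$. Likewise, (\ref{k3}) fails for $i=12$ in every genus
$g\geq 24$.
\end{corollary}

We turn to the second problem. The \emph{Farkas--Popa Conjecture} in genus $g$
(\cite{FP} Conjecture 1.5) asserts that for some $\epsilon_g>0$, every interior
divisor with $s(D)\leq s_g+\epsilon_g$ has $b_i\geq b_0$ for all $i$, so that
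$s(D)=a/b_0$.\footnote{As in the proof of \cite{FP} Theorem 1.4, boundary
components have to be excluded: adding a multiple of $\Delta_1$ lowers $b_1$ at
will.} We know of no earlier treatment of a genus above $23$.

\begin{theorem}\label{slope}
There are absolute constants $\gamma, c'>0$ such that the following hold.
\newline\noindent
(a) The Farkas--Popa Conjecture is true for all $g\leq 33$.
\newline\noindent
(b) It is true for infinitely many genera. More precisely, for every large $M$
there is a $g$ with $M^{\gamma}\leq g\leq M$ such that it is true in all genera
$h$ with
$$g-\frac{c'g}{(\log g)^3}\leq h\leq g.$$
\noindent
(c) In every genus, $\sigma_g\leq s_g\leq 1.08\,\sigma_g$ and
$s_g-\sigma_g\leq 3g^{-\gamma}$.
\end{theorem}

We do not prove the conjecture in all genera, and Remark \ref{missing} says what
is missing. Part (c) does show that $s_g/\sigma_g\to 1$, so the coefficients of
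$\lambda$ and $\delta_0$ compute the slope of $\Mg$ asymptotically. The lower
bounds occupy \S2, the converse \S3, and the applications to slopes \S4. There we
also observe that the canonical model of $\Mg$ retains $\Delta_i$ for $i\geq 23$.

\section{\bf Lower bounds for the boundary coefficients}

Let $\delta$ be the total boundary class and $\kappa=12\lambda-\delta$. On the
universal curve $\pi:\mm_{h,1}\to\mm_h$ we have the big and nef class $\psi$. For
$1\leq k\leq h-1$ we write $\delta_k'$ for the boundary class on $\mm_{h,1}$ whose
\emph{unmarked} component has genus $k$. Standard formulas for tautological
classes, for which we refer to \cite{ACG}, are used freely. Effectivity is
understood with rational coefficients.

\begin{lemma}\label{push}
Let $h\geq 3$.
\newline\noindent
(i) If $\alpha\lambda-\sum_k\beta_k\delta_k$ is pseudoeffective on $\mm_h$, then
$\alpha\geq\sigma_h\beta_0$.
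\newline\noindent
(ii) If $\pi^*L+t\psi$ is pseudoeffective on $\mm_{h,1}$, then $(2h-2)L+t\kappa$ is
pseudoeffective on $\mm_h$.
\end{lemma}

\begin{proof}
The inequality in (i) defines a closed half-space, which contains the interior
divisors and the boundary divisors. In (ii), the class in question is
$\pi_*\bigl(\psi\cdot(\pi^*L+t\psi)\bigr)$, and $\psi$ is nef.
\end{proof}

\begin{lemma}\label{nos1}(cf. \cite{P})
For $i\geq 1$, the curve class $Q_i:=24^i\,i!\,\psi^{3i-3}$ on $\mm_{i,1}$ is
nonnegative on effective divisors, and
$$Q_i\cdot\psi=1,\qquad Q_i\cdot\lambda=\frac{i(i+4)}{5},\qquad
Q_i\cdot\delta_0=12i,\qquad Q_i\cdot\delta'_k=0.$$
In particular $\sigma_i\geq 60/(i+4)$ for $i\geq 3$.
\end{lemma}

\begin{proof}
Nonnegativity holds because $\psi$ is nef. The first and third numbers follow from
the Witten--Kontsevich formula $\int\psi^{3i-2}=1/(24^i\,i!)$ and the string
equation. The second follows from the ratio
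$Q_i\cdot\delta_0/Q_i\cdot\lambda=60/(i+4)$ computed in \cite{P}. On $\delta_k'$ the
class $\psi$ comes from $\mm_{i-k,2}$, whose dimension is less than $3i-3$, and this
gives the fourth. For the last assertion, intersect $Q_i$ with the pull-back of an
interior divisor on $\mm_i$.
\end{proof}

Fix an interior divisor $D$ on $\Mg$, and set $b_i:=b_{g-i}$ for $g/2<i<g$. For
$1\leq i\leq g-1$, let $j:\mm_{i,1}\to\Mg$ attach a general pointed curve of genus
$g-i$. Since $D$ does not contain $\Delta_i$, the class
\begin{equation}\label{pull}
j^*D\equiv a\lambda+b_i\psi-b_0\delta_0-\sum_{k=1}^{i-1}b_k\delta_k'
\end{equation}
is effective. Hence so is $E_i:=a\lambda+b_i\psi-b_0\delta_0$.

\begin{proof}(\emph{of Theorem \ref{inequalities} (a), (b)})
Part (a) is the inequality $Q_i\cdot E_i\geq 0$. For (b), Lemma \ref{push}(ii)
applied to $E_i$ shows that $(2i-2)(a\lambda-b_0\delta_0)+b_i\kappa$ is
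pseudoeffective on $\mm_i$. Lemma \ref{push}(i) then gives
$$(2i-2)a+12b_i\geq\sigma_i\bigl((2i-2)b_0+b_i\bigr),$$
which is the assertion.
\end{proof}

For $i=16$ we use a construction of Farkas and Verra (\cite{FV2} Theorem 2 and
\S\S2--3). They show that $\Delta_0\subset\mm_{16}$ is swept out by rational curves
$\Gamma$ of the following kind. One takes a smooth complete intersection
$\Sigma\subset\PP^6$ of four quadrics, carrying a pencil of curves $C$ of genus $15$
and degree $19$ with nine base points. One blows up the base points and glues two of
the resulting sections. The outcome is a family of stable curves that misses
$\Delta_1,\ldots,\Delta_8$. Here $K_\Sigma=\mathcal O_\Sigma(1)$,
$\chi(\mathcal O_\Sigma)=8$ and $c_2(\Sigma)=80$, so
$$\Gamma\cdot\lambda=8+14=22\qquad\mbox{and}\qquad
\Gamma\cdot\delta_0=(80+9+56)-2=143.$$

\begin{lemma}\label{nos2}
There is a curve class $B$ on $\mm_{16,1}$, nonnegative on effective divisors, with
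$B\cdot\lambda=19\cdot 22$, $B\cdot\delta_0=19\cdot 143$ and $B\cdot\psi=54$.
\end{lemma}

\begin{proof}
A general hyperplane section $H$ of $\Sigma$ avoids the base points. It is therefore
a multisection of degree $19$ of the family over $\Gamma$, and defines a curve $B$ in
the universal curve $\mm_{16,1}$. This gives the first two numbers, and
$B\cdot\delta_k'=0$. The degree of the relative dualizing sheaf on $H$ is
$(K_\Sigma+2C)\cdot H=16+38=54$. The curves $B$ sweep out the prime divisor
$\Delta_0\subset\mm_{16,1}$, so they meet every other prime divisor nonnegatively.
Finally, $B\cdot\delta_0>0$.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{inequalities} (c)})
The second inequality is $B\cdot E_{16}\geq 0$. For the first we begin as in
\cite{FP} \S2. Let $\Kbar\equiv 7\lambda-\delta_0-\cdots$ be the divisor of $K3$
sections on $\mm_{10}$. The prime divisor $\pi^*\Kbar$ is swept out by curves $R$
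coming from Lefschetz pencils with a marked base point. These have
$$R\cdot\lambda=11,\qquad R\cdot\delta_0=78,\qquad R\cdot\psi=1,\qquad
R\cdot\delta_k'=0,$$
so $R\cdot\pi^*\Kbar=-1$. Write $E_{10}\equiv m\,\pi^*\Kbar+E'$, where $E'$ is
effective and does not contain $\pi^*\Kbar$. From $R\cdot E'\geq 0$ we get
$m\geq 78b_0-11a-b_{10}$. Since $Q_{10}\cdot\pi^*\Kbar=76$, the inequality
$Q_{10}\cdot E'\geq 0$ gives
$$28a+b_{10}-120b_0\ \geq\ 76m\ \geq\ 76\,(78b_0-11a-b_{10}).$$
This rearranges to $77b_{10}\geq 864(7b_0-a)$.
\end{proof}

The last part uses two known facts. The space $\mm_{i,2}$ is uniruled for
$i=12,13,15$ by \cite{Be}, and for $i=14$ because $\mm_{14,3}$ is uniruled
(\cite{AB} Theorem 1.1). Also, for $i\geq 4$, pluricanonical forms on the smooth
locus of the coarse space $\mm_{i,2}$ extend to any resolution
(\cite{L} Theorem 2.5). So for $12\leq i\leq 15$ the canonical class
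$$K_{\mm_{i,2}}\equiv 13\lambda+\psi_1+\psi_2-2\delta-\delta_{1:\emptyset}$$
is not effective. Here $\delta_{k:I}$ is the boundary class with a component of
genus $k$ carrying the markings in $I$.

\begin{proof}(\emph{of Theorem \ref{inequalities} (d)})
For $i\leq 11$, the inequalities of \cite{FP} and part (c) give $b_i\geq 5b_0$. Let
$12\leq i\leq 15$, assume the statement for smaller indices, and suppose that
$b_i\leq b_0$. On $\mm_{i,1}$ consider
$$L:=\frac{13}{2}\lambda+\psi-\delta_0-\frac32\delta_1'-\sum_{k=2}^{i-1}\delta_k'.$$
By (\ref{pull}), $L-j^*D/b_0$ is a nonnegative combination of the effective classes
$\lambda$, $\psi$ and $\delta_k'$. Hence $L$ is effective.

Let $p_1,p_2:\mm_{i,2}\to\mm_{i,1}$ remember the first and the second point. We have
$p_1^*\psi=\psi_1-\delta_{0:\{1,2\}}$ and
$p_1^*\delta_k'=\delta_{k:\emptyset}+\delta_{k:\{2\}}$, and symmetrically for $p_2$.
Therefore
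$$K_{\mm_{i,2}}\equiv p_1^*L+p_2^*L+\tfrac12\bigl(\delta_{1:\{1\}}+\delta_{1:\{2\}}\bigr)$$
is effective, a contradiction.
\end{proof}

\section{\bf Divisors with a small boundary coefficient}

We shall use repeatedly the bounds given by the Brill--Noether and Petri divisors
(\cite{EH} Theorems 1 and 2):
\begin{equation}\label{eh}
s_h\leq 6+\frac{12}{h+1}\ \ (h+1\mbox{ composite}),\qquad
s_h\leq 6+\frac{14h+4}{h(h+2)}\ \ (h\mbox{ even}).
\end{equation}
In particular $s_h\leq 8$ for $h\geq 5$, $s_{23}\leq 13/2$, and $s_h<13/2$ for
$h\geq 24$.

The next statement is a variant of the extension theorems of Hacon--McKernan
\cite{HMc} and Takayama \cite{T}. Its proof is a standard use of the minimal model
program, and we claim novelty only for the application.

\begin{proposition}\label{extension}
Let $X$ be a smooth projective variety, $S\subset X$ a smooth prime divisor and $N$ a
nef $\QQ$-divisor. Assume that $K_X+S+N$ and $K_S+N|_S$ are pseudoeffective. Then for
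every ample $\QQ$-divisor $H$, the divisor $K_X+S+N+H$ is $\QQ$-linearly equivalent to
an effective divisor not containing $S$.
\end{proposition}

\begin{proof}
Choose a general effective $A\sim_\QQ N+H$ with small coefficients, so that $(X,S+A)$
is plt. Both $K_X+S+A$ and $K_S+A|_S$ are big. Since $A+\eta S$ is ample for small
$\eta>0$, we have $S+A\sim_\QQ\Theta$ with $(X,\Theta)$ klt and $\Theta$ big. By
\cite{BCHM} Corollary 1.4.2, there is a finite sequence of $(K_X+S+A)$-negative flips
and divisorial contractions
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_n$$
after which $K_X+S+A$ becomes nef. It is then semiample, by the base point free
theorem. These steps do not change the sections of divisible multiples of $K_X+S+A$.
So it suffices to show that $S$ is never contracted.

Suppose that $X_k\to X_{k+1}$ contracts the transform $S_k$ of $S$, and let $A_k$ be
the transform of $A$. Then $S_k$ is covered by curves on which $K_{X_k}+S_k+A_k$ is
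negative. The variety $X_k$ is $\QQ$-factorial and $(X_k,S_k+A_k)$ is plt, so $S_k$ is
normal (\cite{KM} Proposition 5.51).

Take a common resolution $p:W\to X$, $q:W\to X_k$ on which the transform $T$ of $S$ is
smooth. The divisor $q^*A_k-p^*A$ is $q$-exceptional, so it does not contain $T$. As
$p^*A$ is nef, this divisor is effective by the negativity lemma
(\cite{KM} Lemma 3.39). Moreover $K_T-(p|_T)^*K_S$ is effective, because $S$ is
smooth. Thus $K_T+(q^*A_k)|_T$ is the sum of the big divisor $(p|_T)^*(K_S+A|_S)$ and
an effective one. Pushing forward by the birational morphism $T\to S_k$, we find that
$K_{S_k}+A_k|_{S_k}$ is $\QQ$-linearly equivalent to an effective divisor. The same
then holds for
$$(K_{X_k}+S_k+A_k)|_{S_k}=K_{S_k}+{\rm Diff}+A_k|_{S_k},$$
since the different is effective. This is impossible when $S_k$ is covered by curves
of negative degree.
\end{proof}

To check the hypotheses we have to allow for the singularities of the coarse moduli
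spaces. Let $C$ be a stable curve of genus $h\geq 4$ and $\phi$ an automorphism of
order $r>1$. Fix a primitive $r$-th root of unity $\zeta$, and write the eigenvalues
of $\phi$ on $H^0(\Omega_C\otimes\omega_C)$ as $\zeta^{e_l}$ with $0\leq e_l<r$. Harris
and Mumford prove (\cite{HMu} Theorem 2) that $\sum e_l\geq r$, unless $r\leq 6$ and
$\phi$ is the identity outside an irreducible tail of arithmetic genus one.

\begin{lemma}\label{resolution}
Let $h\geq 5$ and $s\geq s_h$. If $Y$ is a projective resolution of the coarse space
$\mm_h$ or $\mm_{h,1}$, then $K_Y+(2s-13)\lambda$ is pseudoeffective on $Y$.
\end{lemma}

\begin{proof}
Start with $\rho:Y\to\mm_h$. The canonical class of the moduli stack is
$13\lambda-2\delta$. Write
$$K_Y=\rho^*(13\lambda-2\delta)+\sum_E d_E\,E,$$
where $E$ runs over the prime divisors of $Y$. We claim that
\begin{equation}\label{disc}
d_E+5\,{\rm ord}_E(\rho^*\delta_1)\geq 0\quad\mbox{for all }E.
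\end{equation}
Choose coordinates $(z,w)$ at a general point $y\in E$, with $E=\{z=0\}$, and let
$\rho(y)=[C]$. Near $y$, the complement of $E$ maps to curves without automorphisms.
Let $\phi\in{\rm Aut}(C)$ be the monodromy around $E$ and let $r$ be its order. After
the substitution $z=u^r$, the map $\rho$ lifts to a map $\tilde\rho$ into the
deformation space of $C$, with $\tilde\rho(\zeta u,w)=\phi\,\tilde\rho(u,w)$. If the
Jacobian of $\tilde\rho$ vanishes to order $m$ along $u=0$, then
$$d_E=\frac{m+1}{r}-1.$$
In particular $d_E\geq 0$ if $r=1$.

If $r>1$, take coordinates $t_l$ on the deformation space with
$\phi^*t_l=\zeta^{e_l}t_l$. Then $u^{e_l}$ divides $\tilde\rho^*t_l$, so
$m+1\geq\sum e_l$. Hence $d_E\geq 0$, except possibly when $\phi$ is an automorphism
of a genus one tail and $r\leq 6$. In that case $\phi$ acts nontrivially on the
parameter smoothing the node at which the tail is attached. This parameter therefore
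vanishes along $u=0$, and ${\rm ord}_E(\rho^*\delta_1)\geq 1/r$. The left side of
(\ref{disc}) is then at least $6/r-1\geq 0$, which proves the claim.

Now take an interior divisor $D$ on $\mm_h$ of slope $s'<17/2$, scaled so that
$\min b_k=1$. Then $a=s'$ and $b_1\geq 12b_0-a>7/2$, so
$2s'\lambda-2\delta-5\delta_1$ is the sum of $2D$ and an effective boundary class. By
(\ref{disc}), $K_Y+(2s'-13)\lambda$ is effective. Letting $s'$ tend to $s_h$ and
adding a multiple of $\lambda$ settles the case of $\mm_h$.

The assertion does not depend on the resolution, since a further blow-up changes the
canonical divisor by an effective exceptional divisor. For $\mm_{h,1}$ we may thus
use a resolution $Z$ with a morphism $Z\to Y$. Its general fibre is a curve of genus
$h$, and so carries a nonzero canonical form. For such a morphism $K_{Z/Y}$ is
pseudoeffective (\cite{BP} Theorem 0.1), and the result for $Z$ follows from that
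for $Y$.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{converse}})
We may assume that $s$ is rational. Choose a projective resolution $\rho:X\to\Mg$ on
which the transform $S$ of $\Delta_i$ is smooth. The divisor
$N:=(2s-13)\rho^*\lambda$ is nef, and $K_X+S+N$ is pseudoeffective by Lemma
\ref{resolution}.

We check that $K_S+N|_S$ is pseudoeffective. As above, this may be done on any
resolution of $\Delta_i$. Let $Z_h$ be a resolution of $\mm_{h,1}$. If $i<g/2$, then
$Z_i\times Z_{g-i}$ is a resolution of $\Delta_i$. On it $\lambda$ is the sum of the
Hodge classes of the factors, so Lemma \ref{resolution} applies. If $i=g/2$, then
${\rm Sym}^2Z_i$ maps birationally to $\Delta_i$. The quotient map from
$Z_i\times Z_i$ is \'etale in codimension one, so $K+(2s-13)\lambda$ is
pseudoeffective on ${\rm Sym}^2Z_i$. The singularities of this space have the form
$\mathbb C^d\times(\mathbb C^d/\pm1)$ with $d\geq 2$. They are canonical, so the same
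holds on a resolution.

Fix an ample divisor $H$ on $X$. Apply Proposition \ref{extension} to $\eta H$, for a
small rational $\eta>0$, and push forward. The coarse space $\Mg$ has canonical class
$13\lambda-2\delta-\delta_1$, so we get an effective divisor of class
$$2s\lambda-2\delta-\delta_1+\delta_i+\eta\,\rho_*H$$
which does not contain $\Delta_i$. Deleting its boundary components leaves $a$ and
$b_i$ unchanged and can only increase $b_0$. What remains has
$$a=2s+O(\eta),\qquad b_0\geq 2-O(\eta),\qquad b_i=1+O(\eta).$$
For small $\eta$, a multiple of it is the required divisor.
\end{proof}

\begin{proof}(\emph{of Corollary \ref{counterexample}})
We have $s_{10}=7$ by \cite{FP} and $s_{12}\leq 4415/642$ by \cite{FV1}. Together with
(\ref{eh}), this gives $s_h\leq 7$ for all $h\geq 10$ and $s_h\leq 4415/642$ for all
$h\geq 12$. So Theorem \ref{converse} applies with $(i,s)=(10,7)$ and with
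$(i,s)=(12,4415/642)$. The number $6i+18-(i+1)s$ equals $1$ in the first case and
$385/642$ in the second. Both exceed $1/2$, so for small $\epsilon$ the resulting
divisor violates (\ref{k3}). As (\ref{k3}) is linear, one of its irreducible
components violates it too.
\end{proof}

\section{\bf The minimal slope and further remarks}

Call a genus $g$ \emph{good} if, for some $\epsilon>0$, every interior divisor with
$a/b_0\leq\sigma_g+\epsilon$ has $b_i\geq b_0$ for all $i$. In a good genus
$s_g=\sigma_g$. The Farkas--Popa Conjecture then holds, because $a/b_0\leq s(D)$.

\begin{proof}(\emph{of Theorem \ref{slope} (a)})
We show that every $g\leq 33$ is good. For $g\leq 23$ this is the argument of
\cite{FP}. The inequality $b_i\geq b_0$ holds for $i=1$ when $a/b_0\leq 11$, for
$i=10$ when $a/b_0\leq 6.9$, and for the other $i\leq 11$ when
$a/b_0\leq 6+11/(i+1)$. By (\ref{eh}), $\sigma_g$ is strictly below each of these
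thresholds with $i\leq g/2$.

For $24\leq g\leq 33$ we have $\sigma_g<13/2$, and Theorem \ref{inequalities}(d) covers
$i\leq 15$. The index $i=16$ occurs only for $g=32,33$. By Theorem
\ref{inequalities}(c), $b_{16}\geq b_0$ when $a/b_0\leq 2663/418$. In these two genera
(\ref{eh}) gives $\sigma_g\leq 70/11=2660/418$.
\end{proof}

For $i\geq 16$ put $\tau_i:=\sigma_i-6/(i-1)$. In this range
$6/(i-1)\leq 8/(i+4)$, so Lemma \ref{nos1} gives
\begin{equation}\label{tau}
\tau_i\ \geq\ \frac{13}{15}\,\sigma_i\ \geq\ \frac{52}{i+4}\ >\ \frac{41}{i}.
\end{equation}

\begin{lemma}\label{criterion}
If an interior divisor has $a/b_0\leq 13/2$ and $b_i<b_0$ for some $i\leq g/2$, then
$i\geq 16$ and $a/b_0>\tau_i$. Consequently a genus $g\geq 24$ is good if
$\sigma_g<\tau_i$ for all $16\leq i\leq g/2$.
\end{lemma}

\begin{proof}
Theorem \ref{inequalities}(d) gives $i\geq 16$. Part (b) gives
$12b_0>(2i-2)(\sigma_ib_0-a)$, that is, $a/b_0>\tau_i$. The last assertion follows
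since $\sigma_g<13/2$.
\end{proof}

The next lemma lets us raise the coefficients of large index at little cost.

\begin{lemma}\label{repair}
For $g\geq 22$ the class $F:=3\lambda-\sum_{i=1}^{[g/2]}i\,\delta_i$ is pseudoeffective
on $\Mg$.
\end{lemma}

\begin{proof}
Put $\beta:=\sum_{i=1}^{[g/2]}i(g-i)\delta_i$. Since $g-i\geq g/2$ and
$g+11\leq 3g/2$, it is enough to show that $(g+11)\lambda-\beta$ is pseudoeffective.
For odd $g$ this follows from the Brill--Noether divisor, whose class is a positive
multiple of $(g+3)\lambda-\frac{g+1}{6}\delta_0-\beta$. For even $g$, pull back the
Brill--Noether divisor of $\mm_{g+1}$ to $\mm_{g,1}$. Formula (\ref{pull}) and the
inequality $k(g+1-k)\geq k(g-k)$ show that
$\pi^*\bigl((g+4)\lambda-\beta\bigr)+g\psi$ is effective. By Lemma \ref{push}(ii),
$(g+4)\lambda-\beta+\frac{g}{2g-2}(12\lambda-\delta)$ is pseudoeffective, and
$12g/(2g-2)\leq 7$.
\end{proof}

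\begin{proof}(\emph{of Theorem \ref{slope} (c) and Corollary \ref{bib0}})
For $g\leq 33$ we have seen that $s_g=\sigma_g$. Let $g\geq 34$, and let $D$ be an
interior divisor with $a/b_0\leq 13/2$. If $b_i\geq b_0$ for all $i$, then
$s_g\leq a/b_0$. Otherwise let $k$ be the least index with $b_k<b_0$. In the
pseudoeffective class $D/b_0+F/k$, each $-\delta_i$ has coefficient at least $1$. As
$\lambda$ is big, we deduce
\begin{equation}\label{gap}
s_g\leq\frac{a}{b_0}+\frac3k.
\end{equation}
By Lemma \ref{criterion} and (\ref{tau}) we have $a/b_0>41/k$, so
$s_g\leq 1.08\,a/b_0$. Letting $a/b_0$ tend to $\sigma_g$ gives
$s_g\leq 1.08\,\sigma_g$.

The theorem of Bakker and Grushevsky now yields absolute constants $c_1,c_2>0$ with
\begin{equation}\label{order}
\frac{c_1}{(\log h)^2}\leq\sigma_h\leq\frac{c_2}{(\log h)^2}
\qquad\mbox{for all }h\geq 3.
\end{equation}
If $a/b_0\leq 13/2$ and $b_i<b_0$, then
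$a/b_0>\tau_i\geq\frac{13}{15}c_1(\log i)^{-2}$. This is Corollary \ref{bib0}, with
$c^2=13c_1/15$. When moreover $a/b_0\leq 2\sigma_g$, it shows that the index $k$ in
(\ref{gap}) is at least $g^{c/\sqrt{2c_2}}$. Hence $s_g-\sigma_g\leq 3g^{-\gamma}$ for
any $\gamma\leq c/\sqrt{2c_2}$.
\end{proof}

To obtain whole intervals of good genera, we need to know that $\sigma_h$ cannot fall
quickly. The computation below is the case of two marked points in
\cite{BG} Lemma 2.7.

\begin{lemma}\label{step}
For $h\geq 3$ we have $\sigma_h\leq\sigma_{h+1}+12/h$.
\end{lemma}

\begin{proof}
Let $D$ be interior on $\mm_{h+1}$, and let $\xi:\mm_{h,2}\to\mm_{h+1}$ glue the two
points. The classes $\xi^*D$, $\xi^*\delta_0-\delta_0+\psi_1+\psi_2$ and
$\xi^*\delta_i$ for $i\geq 1$ are effective. Hence so is $L+b_0(\psi_1+\psi_2)$, where
$L:=a\lambda-b_0\delta_0$. Multiply by the nef class $\psi_2$ and forget the second
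point. The result is the pseudoeffective class
$$(2h-1)(\pi^*L+b_0\psi)+b_0(\pi^*\kappa+\psi)$$
on $\mm_{h,1}$. By Lemma \ref{push}(ii), $(4h-2)\bigl((h-1)L+b_0\kappa\bigr)$ is
pseudoeffective on $\mm_h$. Lemma \ref{push}(i) gives $(h-1)a+12b_0\geq h\sigma_hb_0$,
and therefore $\sigma_h\leq a/b_0+12/h$.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{slope} (b)})
Choose $g$ to minimize $\sigma_h\log h$ over $16\leq h\leq M$. By (\ref{order}),
$$\frac{c_1}{\log g}\leq\sigma_g\log g\leq\sigma_M\log M\leq\frac{c_2}{\log M},$$
so $g\geq M^{c_1/c_2}$. We claim that for large $M$,
\begin{equation}\label{record}
\tau_i\geq\Bigl(1+\frac{1}{2\log g}\Bigr)\sigma_g
\qquad\mbox{for all }16\leq i\leq g/2.
\end{equation}
The choice of $g$ gives $\sigma_i\geq\sigma_g\log g/\log i$. If $i\leq\sqrt g$, then
$\tau_i\geq\frac{26}{15}\sigma_g$ by (\ref{tau}). If $\sqrt g<i\leq g/2$, then
$$\frac{\sigma_i}{\sigma_g}\geq 1+\frac{\log 2}{\log g}
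\qquad\mbox{and}\qquad
\frac{\tau_i}{\sigma_i}\geq 1-\frac{6(\log g)^2}{c_1(\sqrt g-1)}.$$
Since $\log 2>1/2$, this proves (\ref{record}).

Now let $0\leq g-h\leq c_1g/\bigl(50(\log g)^3\bigr)$. For large $M$ we have
$h\geq g/2\geq 24$, and Lemma \ref{step} and (\ref{order}) give
$$\sigma_h\leq\sigma_g+\frac{24(g-h)}{g}<\sigma_g+\frac{c_1}{2(\log g)^3}
\leq\Bigl(1+\frac{1}{2\log g}\Bigr)\sigma_g.$$
By (\ref{record}) and Lemma \ref{criterion}, the genus $h$ is good. The theorem thus
holds with $c'=c_1/50$ and $\gamma=\min\{c_1/c_2,\ c/\sqrt{2c_2}\}$.
\end{proof}

\begin{remark}\label{missing}
By Lemma \ref{criterion}, the conjecture would follow for all large $g$ if one knew
that $\sigma_g<\sigma_i-6/(i-1)$ whenever $g$ is large and $16\leq i\leq g/2$. The
estimate (\ref{order}) is too coarse to compare $\sigma_g$ with $\sigma_{[g/2]}$ for a
prescribed $g$, which is why we had to select the genera. Theorem \ref{converse} does
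pass from lower to higher genus, but it needs $(2s-13)\lambda$ to be nef and says
nothing below slope $13/2$.
\end{remark}

\begin{remark}
Let $g\geq 24$ and $i\leq g/2$. The birational map from $\Mg$ to its canonical model
contracts $\Delta_i$ for $2\leq i\leq 15$, and does not contract it for $i\geq 23$.
For the first statement, the interior part of any $m$-canonical divisor has $a=13m$
and $b_0\geq 2m$. Theorem \ref{inequalities}(d) gives $b_i>2m$, so $\Delta_i$ is a
fixed component. For the second, keep the notation of the proof of Theorem
\ref{converse}, with $s=13/2$ and $N=0$. If $S$ were contracted, we would have
$H^0(m(K_X+S))=H^0(mK_X)$ for all divisible $m$. The asymptotic order of vanishing of
$K_X+S$ along $S$ would then be at least $1$. But this order is continuous on the big
cone, and by Proposition \ref{extension} it is zero for $K_X+S+\eta H$ with any
rational $\eta>0$.
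\end{remark}

\end{document}
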